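\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{On the Optimal Coefficient of Descent Methods\\ for Multiplayer Approximate Nash Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article studies polynomial-time approximation of Nash equilibria in $k$-player games. The classical guarantee is $1-1/k$. The best known one, due to Tang, Ding, and Fang, is $1-c/k$ for any fixed $c$ below about $1.5867$ and sufficiently large $k$. We give a deterministic algorithm with guarantee $1-2/(k+5)$ for every $k\ge3$, which raises the leading coefficient to $2$. We also show that $2$ is the exact limit of descent methods in the following sense. Our algorithm uses only approximate expected payoffs under one or two simultaneous deviations, at a number of profiles that does not depend on the number of actions. No algorithm of this kind, even a randomized one with unlimited computation, can guarantee less than $1-2/k$.
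\end{abstract}

\section{Introduction}

A strategy profile is an $\epsilon$-approximate Nash equilibrium if no player can gain more than $\epsilon$ by deviating alone, where payoffs lie in $[0,1]$. Exact equilibria always exist \cite{Nash}, but finding one is PPAD-hard already for two players \cite{DGP,CDT}. Under the exponential time hypothesis for PPAD, even a small constant $\epsilon$ requires quasi-polynomial time \cite{Rub}. One therefore asks for the least $\epsilon$ that polynomial time can guarantee.

For two players, Tsaknakis and Spirakis (TS) \cite{TS} reached $0.3393$ by running a descent procedure on the maximum regret and adjusting its output with a dual solution. Chen, Deng, Huang, Li, and Li \cite{CDHLL} proved that this ratio is tight. They treated the search for a descent direction as a bilinear min-max problem, tested its dual solution against the strategies it contains, and turned the equality cases into a game. Finer adjustments later gave $1/3$ \cite{DFM} and about $0.30954$ \cite{LL}. Ratios in this section are stated up to an arbitrarily small additive constant.

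Much less is known for $k$ players. The one-player extension \cite{BGR,HRS,BBM} turns a ratio $\epsilon$ into the ratio $1/(2-\epsilon)$ for one more player, which gives $1-1/k$. Starting it from the three-player ratio $1/2$ of Li, Li, and Deng \cite{LLD} gives $1-1/(k-1)$. On the negative side, Deng, Li, Wang, and Zhang \cite{DLWZ} showed, under the hypothesis above, that no constant below $1$ works for all $k$. The natural measure of progress is thus the coefficient $c$ in $1-c/k$. Tang, Ding, and Fang \cite{TDF} were the first to raise it above $1$. Their descent-and-repair algorithm attains every $c<c_\star\approx1.5867$ once $k$ is large enough. This leaves open how large the coefficient can be, and in particular how far descent methods can take it.

In this work, we carry the approach of \cite{CDHLL} from two players to $k$ players and show that the answer for descent methods is $2$. Put
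\[
\gamma_k:=\frac{4}{k+\sqrt{k^2+18k}}>\frac{2}{k+4.5}.
\]
Theorem~\ref{thm:main} gives a polynomial-time algorithm with ratio $1-\gamma_k$. This is better than $1-1/(k-1)$ for every $k\ge5$, and $k\gamma_k>c_\star$ for every $k\ge14$. For $k=5,6,10$, the ratios $0.75$, $0.8$, $0.8889$ become $0.7457$, $0.7778$, $0.8504$. Theorem~\ref{thm:tight} shows that $1-2/k$ cannot be beaten by any method that inspects a bounded number of approximate direction-finding programs. This is an unconditional query lower bound. It is not a lower bound on running time, and the best coefficient for arbitrary polynomial-time algorithms remains open.

The idea is to build the profile from many small moves, each overwriting a little of one player's strategy. A best response is sure to pay off when it is the last move to take effect, as in Conitzer's analysis of fictitious play \cite{Con}. This accounts for the coefficient $1$. The dual solution offers more. Unless some move helps many players at once, the dual strategies of almost all players remain good after any one further move. They then pay off when they are last or second to last, which accounts for the coefficient $2$.

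\textbf{Closest Work.} Tang, Ding, and Fang \cite{TDF} already give a dual strategy credit when one opponent moves after it. We use that observation, their satisfaction function, their form of a small step, and their correction sweep (Lemma~\ref{lem:sweep}). They alternate between descent and repair and balance the two with a potential function. We instead fix the number of steps in advance and let a single linear program decide how much future payoff to count on. The program pays a price for the \emph{total} amount that a later move can destroy, and the losses are repaired once, at the end.

Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:algo} describes the algorithm. Section~\ref{sec:bound} proves its guarantee, Section~\ref{sec:tight} constructs the tight instance, and Section~\ref{sec:disc} lists open problems.

\section{Definitions and Notations}\label{sec:prelim}

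There are $k\ge3$ players. Player $i$ has a set $A_i$ of at most $n$ actions and a payoff function $u_i:\prod_jA_j\to[0,1]$, extended to mixed profiles $x=(x_1,\dots,x_k)$ by independent sampling. We write $u_i(a,x_{-i})$ for her payoff when she plays $a$. We write $u_i(a,b,x_{-ij})$ for her payoff when, in addition, player $j\ne i$ plays $b$. Define
\[
g_{i,a}(x):=1-u_i(a,x_{-i})+u_i(x),\qquad g_i(x):=\min_{a\in A_i}g_{i,a}(x).
\]
The \emph{satisfaction} $g_i(x)$ is one minus the regret of player $i$. Hence $x$ is an $\epsilon$-approximate Nash equilibrium if and only if $g_i(x)\ge1-\epsilon$ for all $i$.

A \emph{nonnegative form} is the expectation under $x$ of a nonnegative function of the pure profile. Every $u_i$ and every $g_{i,a}$ is a nonnegative form.

A \emph{move} is a pair $e=(j,b)$ with $b\in A_j$, and $x[e]$ is the profile $x$ with $x_j$ replaced by $b$. Let $E$ be the set of moves and $\Delta(E)$ the set of distributions on it. For $v\in\mathbb R^E$, let $|v|_j:=\sum_bv(j,b)$. We write $t_+:=\max\{t,0\}$.

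\begin{definition}
A \emph{pair query} at a profile $x$ with tolerance $\sigma$ returns all the numbers $u_i(a,x_{-i})$ and $u_i(a,b,x_{-ij})$, each with additive error at most $\sigma$.
\end{definition}

These numbers determine all best responses at $x$ and all directional derivatives of the regrets. They are therefore the data of the direction-finding programs in \cite{TS,TDF}.

\section{The Algorithm}\label{sec:algo}

For a profile $x$, define two $E\times E$ matrices. Their entries in row $(i,a)$ and column $(j,b)$ are
\[
P_x:=\begin{cases}u_i(a,b,x_{-ij}),&i\ne j,\\0,&i=j,\end{cases}
\qquad
H_x:=\begin{cases}1-u_i(a,b,x_{-ij}),&i\ne j,\\1-u_i(a,x_{-i})+u_i(b,x_{-i}),&i=j.\end{cases}
\]
Both matrices are nonnegative, and for $e=(j,b)$ we have
\begin{equation}\label{eq:split}
g_{i,a}(x[e])=H_x((i,a),e)+\mathbf 1[j\ne i]\,u_i(x[e]).
\end{equation}
The last term is what the current strategy of player $i$ still earns after an opponent moves. We will count it in advance, at the time when that strategy is added to the profile.

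A \emph{plan} is a pair $(d,r)$ with $d\in\Delta(E)$ and $0\le r\le d$. Here $d$ is the direction of the step, and $r$ is the part of $d$ that we count on to survive one later move. Let $s\ge0$ be the total length of the steps still to come. Define
\begin{align*}
\tau_{x,s}(d,r)&:=\min_{(i,a)\in E}\big\{(H_xd)(i,a)+s|r|_i\big\},\\
\kappa_x(r)&:=\max_{e\in E}\sum_{e'\in E}r(e')\big(1-P_x(e',e)\big).
\end{align*}
Thus $\tau$ is the credit that every player receives, and $\kappa$ is the largest part of $r$ that one move can destroy, summed over all players. Given a price $\gamma>0$, each step solves the linear program
\begin{equation}\label{eq:lp}
V(x,s):=\max_{(d,r)}\ \big\{\tau_{x,s}(d,r)-\gamma s\,\kappa_x(r)\big\}.
\end{equation}

For an accuracy $\delta\in(0,1)$, set
\[
N:=\lceil17/\delta\rceil,\qquad\eta:=1/N,\qquad T:=N^2,\qquad\sigma:=\eta/k,
\]
and let $\gamma$ be the largest multiple of $\sigma$ not exceeding $\gamma_k$. The number $\gamma_k$ is the positive root of $k\gamma(1+9\gamma/4)=2$, and it lies in $[1/k,1/2]$ for $k\ge3$. Since $1/k$ is a multiple of $\sigma$, we get
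\begin{equation}\label{eq:gamma}
1/k\le\gamma\le1/2,\qquad\gamma\ge(1-\eta)\gamma_k,\qquad k\gamma(1+9\gamma/4)\le2.
\end{equation}
All queries use tolerance $\sigma/2$, and the answers are rounded to the nearest multiple of $\sigma$. Every estimate therefore has error at most $\sigma$.

\medskip\noindent\textbf{Algorithm 1.} Start from any pure profile $x^0$.
\begin{enumerate}
\item \emph{Descent.} For $t=0,\dots,T-1$, put $s_t:=\eta(T-1-t)$ and query $x^t$. Solve \eqref{eq:lp} for $(x^t,s_t)$ with the estimated matrices, and call the optimal plan $(d^t,r^t)$. For every $j$, set
\[
x_j^{t+1}:=(1-\eta|d^t|_j)\,x_j^t+\eta\,d^t(j,\cdot).
\]
\item \emph{Measuring the deficits.} Query $x^T$. Estimate $g_i(x^T)$ from the answer and subtract $2\sigma$, obtaining $\hat g_i\in[g_i(x^T)-4\sigma,\ g_i(x^T)]$. Choose $\hat G\in\{\hat g_1,\dots,\hat g_k\}$ to maximize
\[
\Phi(G):=G-\gamma\sum_i(G-\hat g_i)_+.
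\]
Put $z_i:=(\hat G-\hat g_i)_+$, $Z_0:=1$, and $Z_i:=Z_{i-1}+z_i$.
\item \emph{Adjustment.} Set $y:=x^T$. For $i=1,\dots,k$, query the current $y$ and let $b_i$ maximize the estimate of $u_i(\cdot,y_{-i})$. Replace $y_i$ by $(Z_{i-1}y_i+z_ib_i)/Z_i$. After the last player, output $y$.
\end{enumerate}

\section{The Approximation Bound}\label{sec:bound}

\begin{theorem}\label{thm:main}
For every $k\ge3$ and $\delta\in(0,1)$, Algorithm 1 outputs a $\big(1-(1-\delta)\gamma_k\big)$-approximate Nash equilibrium. It makes $O(\delta^{-2}+k)$ pair queries with tolerance $\Omega(\delta/k)$ and otherwise takes time $\mathrm{poly}(k,n,1/\delta)$. Given rational payoff tables, it runs in time polynomial in their length and $1/\delta$, with degree independent of $k$.
\end{theorem}

The preparation has three parts. First, we use the dual solution of \eqref{eq:lp} to bound the value of every step. Second, we show that the credits of all steps reach the players, apart from a loss whose sum over the players is controlled. Finally, we show that the adjustment repairs this loss at the price $\gamma$.

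\begin{lemma}\label{lem:dual}
For every profile $x$ and every $s\ge0$,
\[
V(x,s)\ge\frac1k\left(1+(k\gamma-1)(1+2\gamma)\frac{s}{1+\gamma s}\right).
\]
\end{lemma}

\begin{proof}
Write $V,H,P$ for $V(x,s),H_x,P_x$, and let $J$ be the all-ones matrix. The objective of \eqref{eq:lp} is the minimum over $w,\nu\in\Delta(E)$ of
\[
L(d,r;w,\nu):=w^{\top}Hd+s\sum_i|w|_i|r|_i-\gamma s\,r^{\top}(J-P)\nu.
\]
This function is linear in $(d,r)$ and linear in $(w,\nu)$. By the minimax theorem, there is a \emph{dual solution} $(w,\nu)$ with $L(d,r;w,\nu)\le V$ for every plan. Put $\rho_i:=|w|_i$ and $\rho_{\max}:=\max_i\rho_i$. Both $w$ and $\nu$ are themselves directions, and we test each of them.

The plan $(\nu,0)$ gives $w^{\top}H\nu\le V$. Partition the matrices into blocks by players. Off the diagonal, $J-P$ and $H$ have the same blocks. On the diagonal, $J-P$ is all ones and $H$ is nonnegative. Hence
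\begin{equation}\label{eq:robust}
w^{\top}(J-P)\nu\le w^{\top}H\nu+\sum_i\rho_i|\nu|_i\le V+\rho_{\max}.
\end{equation}

Next consider the plan $(w,w)$. The $i$th diagonal block contributes
\[
\sum_{a,b}w(i,a)w(i,b)\big(1-u_i(a,x_{-i})+u_i(b,x_{-i})\big)=\rho_i^2
\]
to $w^{\top}Hw$, and the other blocks contribute nonnegative amounts. Together with \eqref{eq:robust}, this gives
\[
V\ge L(w,w;w,\nu)\ge(1+s)\sum_i\rho_i^2-\gamma s(V+\rho_{\max}).
\]
Let $\xi:=\rho_{\max}-1/k$. Then $\sum_i\rho_i^2=1/k+\sum_i(\rho_i-1/k)^2\ge1/k+\xi^2$, so
\[
(1+\gamma s)V\ge\frac{1+s-\gamma s}{k}+s(\xi^2-\gamma\xi)\ge\frac{1+s-\gamma s}{k}-\frac{s\gamma^2}{4}.
\]
Equivalently,
\[
kV\ge1+\Big(1-2\gamma-\frac{k\gamma^2}{4}\Big)\frac{s}{1+\gamma s}.
\]
The last inequality of \eqref{eq:gamma} says exactly that $1-2\gamma-k\gamma^2/4\ge(k\gamma-1)(1+2\gamma)$.
\end{proof}

We turn to the effect of the steps. Put $q:=1-\eta$ and $\lambda_t:=\eta q^{T-t}$. Sums over steps range over $0,\dots,T-1$ unless restricted further.

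\begin{lemma}\label{lem:unroll}
For every nonnegative form $\varphi$ and every $0\le m\le T$,
\[
\varphi(x^m)\ge\sum_{t<m}\eta q^{m-t}\sum_ed^t(e)\,\varphi(x^t[e]).
\]
\end{lemma}

\begin{proof}
Sample from $x^{t+1}$ as follows. Independently for each $j$, player $j$ switches to $b$ with probability $\eta d^t(j,b)$, and if she does not switch she draws from $x_j^t$. Nobody switches with probability $\prod_j(1-\eta|d^t|_j)\ge q$. The only switch is $e$ with probability at least $q\eta d^t(e)$. Discarding all other outcomes gives
\[
\varphi(x^{t+1})\ge q\Big(\varphi(x^t)+\eta\sum_ed^t(e)\varphi(x^t[e])\Big).
\]
The claim follows by induction on $m$.
\end{proof}

Let $\tau_t:=\tau_{x^t,s_t}(d^t,r^t)$ and $\kappa_t:=\kappa_{x^t}(r^t)$. These are evaluated with the true matrices $H_t:=H_{x^t}$ and $P_t:=P_{x^t}$.

\begin{lemma}\label{lem:account}
Let $G:=\sum_t\lambda_t\tau_t$. Then
\[
\sum_i\big(G-g_i(x^T)\big)_+\le\sum_t\lambda_ts_t\kappa_t.
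\]
\end{lemma}

\begin{proof}
Fix $(i,a)$. Lemma~\ref{lem:unroll} for $\varphi=g_{i,a}$ and identity \eqref{eq:split} give
\begin{equation}\label{eq:first}
g_{i,a}(x^T)\ge\sum_t\lambda_t(H_td^t)(i,a)+\sum_m\lambda_m\sum_{e=(j,c):\,j\ne i}d^m(e)\,u_i(x^m[e]).
\end{equation}
For a move $e$ of a player other than $i$, the map $x\mapsto u_i(x[e])$ is again a nonnegative form. Apply Lemma~\ref{lem:unroll} to it, keep only the moves of player $i$, and use $d^t\ge r^t$. We obtain
\[
u_i(x^m[e])\ge\sum_{t<m}\eta q^{m-t}\sum_br^t(i,b)\,P_t((i,b),e).
\]
The right side is zero when $e$ is a move of player $i$. After substituting it into \eqref{eq:first}, we may therefore sum over all $e$. Since $\lambda_m\eta q^{m-t}=\eta\lambda_t$,
\[
g_{i,a}(x^T)\ge\sum_t\lambda_t\Big((H_td^t)(i,a)+\eta\sum_{m>t}\sum_br^t(i,b)(P_td^m)(i,b)\Big).
\]
Define the loss of player $i$ by
\[
\ell_i:=\sum_t\lambda_t\,\eta\sum_{m>t}\sum_br^t(i,b)\big(1-(P_td^m)(i,b)\big)\ge0.
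\]
There are $s_t/\eta$ steps $m>t$, so
\[
g_{i,a}(x^T)\ge\sum_t\lambda_t\big((H_td^t)(i,a)+s_t|r^t|_i\big)-\ell_i\ge G-\ell_i.
\]
This holds for every $a$, and hence $(G-g_i(x^T))_+\le\ell_i$. Finally,
\[
\sum_i\ell_i=\sum_t\lambda_t\,\eta\sum_{m>t}\sum_ed^m(e)\sum_{e'}r^t(e')\big(1-P_t(e',e)\big)\le\sum_t\lambda_ts_t\kappa_t.\qedhere
\]
\end{proof}

Summing over the players before bounding the loss is essential. Later moves may destroy all the advance credit of any given player, but a single move cannot do this to many players. The remaining deficits are handled by the sweep of \cite{TDF}, whose short proof we include.

\begin{lemma}\label{lem:sweep}
The output $y$ satisfies $Z_k\,g_l(y)\ge(1-2\sigma)\hat G$ for every player $l$.
\end{lemma}

\begin{proof}
Let $y^{(i)}$ be the profile after player $i$ is treated, with $y^{(0)}=x^T$. Since $g_{l,a}$ is affine in the strategy of player $i$,
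\[
Z_i\,g_{l,a}(y^{(i)})=Z_{i-1}\,g_{l,a}(y^{(i-1)})+z_i\,g_{l,a}\big(y^{(i-1)}[(i,b_i)]\big).
\]
The last term is nonnegative. For $i=l$ it is at least $(1-2\sigma)z_l$, because $b_l$ is within $2\sigma$ of a best response. Summing over $i$ and minimizing over $a$ gives
\[
Z_kg_l(y)\ge g_l(x^T)+(1-2\sigma)z_l.
\]
Now use $g_l(x^T)\ge0$ and $g_l(x^T)+z_l\ge\hat g_l+z_l\ge\hat G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M_p:=\sum_t\lambda_ts_t^p$ for $p=0,1,2$, and note that $N\ge18$.

\emph{Step 1. Estimate the weights.} With $m=T-1-t$, we have $\lambda_t=\eta q^{m+1}$ and $s_t=\eta m$. Extended over all $m\ge0$, the three sums equal $q$, $q^2$, and $q^2(1+q)$. The terms with $m\ge T$ contribute $q^{T+1}$ to the first sum and $q^T(q^2+Nq)$ to the second. Both amounts are at most $(1+N)e^{-N}\le\eta$. Thus
\[
1-2\eta\le M_0\le1,\qquad1-3\eta\le M_1\le1,\qquad M_2\le2.
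\]

\emph{Step 2. Add up the values of the steps.} By the Cauchy--Schwarz inequality,
\[
\sum_t\frac{\lambda_ts_t}{1+\gamma s_t}\ge\frac{M_1^2}{M_1+\gamma M_2}\ge\frac{1-6\eta}{1+2\gamma}.
\]
Since $k\gamma\ge1$, Lemma~\ref{lem:dual} gives
\[
\sum_t\lambda_tV(x^t,s_t)\ge\frac{M_0+(k\gamma-1)(1-6\eta)}{k}\ge(1-6\eta)\gamma.
\]
The estimated entries of $H_t$ and $P_t$ have errors at most $2\sigma$ and $\sigma$. The objective of every plan is therefore estimated to within $(2+\gamma s_t)\sigma$, and
\[
\tau_t-\gamma s_t\kappa_t\ge V(x^t,s_t)-2(2+\gamma s_t)\sigma.
\]
Multiply by $\lambda_t$, sum, and use $\gamma\le1/2$. By Lemma~\ref{lem:account},
\begin{equation}\label{eq:net}
G-\gamma\sum_i\big(G-g_i(x^T)\big)_+\ge(1-6\eta)\gamma-5\sigma.
\end{equation}

\emph{Step 3. Bound the final regret.} The function $\Phi$ is concave and piecewise linear, with breakpoints $\hat g_i$. Its leftmost slope is $1$ and its rightmost slope is $1-k\gamma\le0$. So $\hat G$ maximizes it over all reals. From $\hat g_i\ge g_i(x^T)-4\sigma$, inequality \eqref{eq:net}, and $\sigma\le\eta\gamma$, we get
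\[
\hat G-\gamma(Z_k-1)=\Phi(\hat G)\ge\Phi(G-4\sigma)\ge(1-6\eta)\gamma-9\sigma\ge(1-15\eta)\gamma.
\]
Hence $\hat G\ge(1-15\eta)\gamma Z_k$. By Lemma~\ref{lem:sweep}, \eqref{eq:gamma}, and $2\sigma\le\eta$, every player $l$ has
\[
g_l(y)\ge(1-2\sigma)(1-15\eta)(1-\eta)\gamma_k\ge(1-17\eta)\gamma_k\ge(1-\delta)\gamma_k.
\]

\emph{Step 4. Bound the running time.} There are $T+k+1$ queries. Each program has $O(kn)$ variables and constraints. Because the answers are rounded, its coefficients have $O(\log(kN))$ bits, whatever happened in earlier steps. An optimal solution of polynomial length can thus be found in polynomial time. Each update adds only polynomially many bits to the common denominator of the profile, and the same holds in the adjustment. Given the payoff tables, a query is answered by direct summation over them.
\end{proof}

Taking $\delta=1/(2k+10)$ and using $\gamma_k>4/(2k+9)$, we obtain the following.

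\begin{corollary}\label{cor:main}
For every $k\ge3$, a $\big(1-\frac{2}{k+5}\big)$-approximate Nash equilibrium can be computed deterministically in polynomial time, with $O(k^2)$ pair queries.
\end{corollary}

\section{A Tight Instance for All Methods with Few Queries}\label{sec:tight}

As in \cite{CDHLL}, the places where the analysis could lose indicate what a worst case must look like. The dual weights $\rho_i$ should be uniform. No move should help the other players, so the dual strategies should survive any one move. The outcomes discarded in Lemma~\ref{lem:account} should contribute nothing, so no strategy should survive two later moves. These conditions describe a game in which actions have ranks and only the two highest-ranked players can win. Hiding the ranks makes this game hard for every method with few queries.

\begin{theorem}\label{thm:tight}
Let $k\ge3$, $\sigma\in(0,1)$, $T\ge0$, and $n=\lceil10k(T+1)/\sigma\rceil^{T+1}$. Consider any randomized algorithm that accesses the game only through at most $T$ pair queries with tolerance $\sigma$. There are a symmetric $k$-player game with $n$ actions and payoffs in $\{0,1\}$, and a valid rule for answering the queries, with the following property. With probability at least $0.9$, some player has regret at least $1-2/k-\sigma$ at the output.
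\end{theorem}

Bounding the total payoff while keeping a winning deviation available is the method of the small-support lower bounds in \cite{FNS,BGR,HRS}. Hiding nested random sets from successive queries is familiar from adaptivity lower bounds such as \cite{BS}.

Let $M:=\lceil10k(T+1)/\sigma\rceil$, and let $S_0:=\{1,\dots,n\}$ be the common action set. For $t=1,\dots,T+1$, let $S_t$ be a uniformly random subset of $S_{t-1}$ of size $|S_{t-1}|/M$. The \emph{rank} of an action is $\pi(a):=\max\{t:a\in S_t\}$. Define the game $\Gamma$ by
\[
u_i(a_1,\dots,a_k):=\mathbf 1\big[\text{at most one }j\ne i\text{ has }\pi(a_j)\ge\pi(a_i)\big].
\]
Let $\Gamma_t$ be the same game with $\pi$ replaced by $\min\{\pi,t\}$. It depends only on $S_1,\dots,S_t$. Call a profile $x$ \emph{$t$-light} if $\sum_jx_j(S_t)\le\sigma$.

\begin{lemma}\label{lem:light}
If $x$ is $t$-light, then the exact answer to a pair query at $x$ in $\Gamma_t$ is a valid answer in $\Gamma$ with tolerance $\sigma$.
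\end{lemma}

\begin{proof}
Each queried number fixes the action $a$ of a player $i$ and the action of at most one opponent, and samples the remaining actions from $x$. With probability at least $1-\sigma$, no sampled action lies in $S_t$. It suffices to show that the two games then give player $i$ the same payoff.

If $a\in S_t$, only the fixed opponent can match or exceed her rank, so she wins in both games. If $a\notin S_t$, then $\pi(a)<t$, and truncating ranks at $t$ changes none of the comparisons $\pi(a_j)\ge\pi(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
We may assume that exactly $T$ queries are made. Answer the $t$th query from $\Gamma_t$ if it is $t$-light, and exactly from $\Gamma$ otherwise. This rule is valid by Lemma~\ref{lem:light}.

\emph{Step 1. The output is light.} Consider an auxiliary run, with the same coins, in which the $t$th query is always answered from $\Gamma_t$. Let $x^{(1)},\dots,x^{(T)}$ be its queries and $x^{(T+1)}$ its output. The profile $x^{(t)}$ depends only on the coins and on $S_1,\dots,S_{t-1}$. Given these, each action lies in $S_t$ with probability at most $1/M$. So the expectation of $\sum_jx_j^{(t)}(S_t)$ is at most $k/M$.

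By Markov's inequality and a union bound, every $x^{(t)}$ is $t$-light with probability at least $1-(T+1)k/(M\sigma)\ge0.9$. On this event the real run coincides with the auxiliary run, and its output is $(T+1)$-light.

\emph{Step 2. A light output has large regret.} At most two players win at any pure profile. Indeed, among any three players, one of lowest rank has two opponents ranked at least as high. Thus some player has expected payoff at most $2/k$. At a $(T+1)$-light profile, she wins with probability at least $1-\sigma$ by playing the action in $S_{T+1}$. Her regret is at least $1-2/k-\sigma$.

By averaging, some fixed choice of $S_1,\dots,S_{T+1}$ gives probability at least $0.9$ over the coins alone.
\end{proof}

An algorithm that works with some tolerance also works with any smaller one, so $\sigma$ may be taken arbitrarily small in Theorem~\ref{thm:tight}. Combining the two theorems determines the coefficient.

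\begin{corollary}\label{cor:tight}
Consider algorithms that access the game only through pair queries, where the number of queries and the positive tolerance depend only on $k$. The infimum of the ratios they can guarantee lies between $1-2/k$ and $1-\gamma_k$. In particular, it equals $1-2/k+O(1/k^2)$.
\end{corollary}

\section{Discussion}\label{sec:disc}

Three questions remain.

\begin{enumerate}
\item Can an arbitrary polynomial-time algorithm exceed the coefficient $2$?
\end{enumerate}
Theorem~\ref{thm:tight} does not rule this out, since $\Gamma$ is easy once its table is read. A positive answer would have to solve the following problem. Let $L:A^3\to\{0,1\}$ be symmetric in its last two arguments, and suppose every triple has a loser:
\[
L(a;b,c)+L(b;a,c)+L(c;a,b)\ge1\qquad\text{for all }a,b,c\in A.
\]
A distribution $z$ on $A$ is an \emph{$h$-cover} if $\mathbb E_{b,c\sim z}L(a;b,c)\ge h$ for every $a$, where $b$ and $c$ are independent. A symmetric equilibrium of the three-player game with payoff $-L$ is a $1/3$-cover. We know no polynomial-time method for any constant $h>0$.

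\begin{proposition}
Fix $k\ge3$ and $\theta>0$. A polynomial-time algorithm for $(1-2/k-\theta)$-approximate Nash equilibria of $k$-player games gives one for $2\theta/(k-1)^2$-covers.
\end{proposition}

\begin{proof}
Give every player the action set $A$. Player $i$ receives $1$ if $L(a_i;a_j,a_l)=0$ for every pair $\{j,l\}$ of her opponents, and $0$ otherwise. At most two players win, so at the computed profile $x$ some player $i$ has payoff at most $2/k$. Then $u_i(a,x_{-i})\le1-\theta$ for every $a$. A union bound gives $\sum_{\{j,l\}}\mathbb E_{b\sim x_j,\,c\sim x_l}L(a;b,c)\ge\theta$. Hence $z=\frac1{k-1}\sum_{j\ne i}x_j$ is the required cover.
\end{proof}

\begin{enumerate}
\setcounter{enumi}{1}
\item Does the lower bound persist with more queries, or with exact answers?
\end{enumerate}
For fixed $k$ and $\sigma$, our construction withstands $\Omega(\log n/\log\log n)$ queries. It does not cover methods that use logarithmically many rounds, such as multiplicative weights.

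\begin{enumerate}
\setcounter{enumi}{2}
\item Can the same approach improve the ratios for three and four players?
\end{enumerate}
In these two cases, the ratios $1/2$ and $2/3$ that follow from \cite{LLD} are still better than $1-\gamma_k$. Our analysis discards outcomes in which the same opponent moves several times. These outcomes do not affect the leading coefficient, but they carry substantial weight when $k$ is small.

\end{document}
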